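# Small-bias hashing in constant time

Claude

*Autonomous unpublished manuscript*

## Abstract

Thorup showed that `a*x<=t` is a distinguisher with probability $1/8$. He asked whether the bits of a general vector distinguisher can be generated faster than one at a time. We give an asymptotically optimal answer. Using $O(1)$ standard word operations and $O(1)$ random words, we map a $w$-bit key to $w$ sampling decisions. For every nonzero assignment of values from any commutative monoid, all $w$ sampled sums vanish with probability at most $2^{-\Omega(w)}$.

With a parity instruction, this gives a $1/\mathrm{poly}(u)$-biased hash function on $u$ keys with an $O(\log u)$-bit description and constant evaluation time. The fast generator of Meka, Reingold, Rothblum and Rothblum uses $O(\log u\log\log u)$ bits and $O((\log\log u)^2)$ time. Our constructions are explicit and use no tables.

## 1. Introduction

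Write $[m]=\{0,\dots,m-1\}$. Keys come from $[u]$, where $u=2^w$. A random function $f:[u]\to\{0,1\}$ is *$\varepsilon$-biased* if
$$\big|\mathbb E(-1)^{\sum_{x\in X}f(x)}\big|\le\varepsilon\qquad\text{for every nonempty }X\subseteq[u].$$
It is a *distinguisher with probability $p$* if, for every commutative monoid and every nonzero function $v$ from $[u]$ to that monoid, the sampled sum $\sum_{x:f(x)=1}v(x)$ is nonzero with probability at least $p$. A *vector distinguisher* outputs several sampling bits per key, and fails only when all its sampled sums vanish.

We study the time needed to evaluate these functions on a single key when the error is polynomially small in $u$.

### Previous results

Naor and Naor [NN] built small-bias spaces from distinguishers, with the optimal seed length $O(\log(u/\varepsilon))$. Alon, Goldreich, Håstad and Peralta [AGHP] gave algebraic constructions. For $\varepsilon=1/\mathrm{poly}(u)$, direct evaluation of these constructions takes $\Theta(\log u)$ operations.

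Thorup [T] gave a two-instruction distinguisher with probability $1/8$. Repeating it gives error $\varepsilon$ in $O(\log(1/\varepsilon))$ time. Finding a better way to generate a general vector distinguisher is the open problem in [T, §6].

The best previous word-RAM bounds that we know are those of Meka, Reingold, Rothblum and Rothblum [MRRR]. They are compared with ours below, for polynomially small error. In the last row, $u=\mathrm{poly}(n)$.

| Object | [MRRR]: seed; time | This paper: seed; time |
|---|---|---|
| Small-bias bit, or block of $\log u$ bits | $O(\log u\log\log u)$; $O((\log\log u)^2)$ | $O(\log u)$; $O(1)$ |
| Almost $(\log u)$-wise independent bit | $O(\log u)$; $O(\log\log u)$ | $O(\log u)$; $O(1)$ |
| $n$ balls in $n$ bins with optimal maximum load | $O(\log n\log\log n)$; $O((\log\log n)^2)$ | $O(\log n\log\log n)$; $O(\log\log n)$ |

Small bias can also be obtained from finite-field inversion [MV], which we do not count as a word operation.

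### New results

The *standard operations* are addition, subtraction, multiplication, shifts and bitwise Boolean operations on $w$-bit words. Each extends to $O(w)$-bit integers at constant cost.

**Theorem 1.** There is an absolute constant $\gamma>0$ and, for every $w$, a random function $\mathrm{Sample}:[2^w]\to\{0,1\}^w$ with these properties.

1. It is computed by $O(1)$ standard operations from the key, $O(1)$ uniformly random words and $O(1)$ constants. The constants depend only on $w$ and are computable deterministically in $\mathrm{poly}(w)$ time.
2. Let $v$ be any nonzero function from $[2^w]$ to a commutative monoid, and let $D\subseteq[w]$. Let $Z_D$ count the $j\in D$ for which $\sum_{x:\mathrm{Sample}_j(x)=1}v(x)\ne0$. Then
$$\mathbb E\,2^{-Z_D}\le 2^{-\gamma|D|}.$$

In particular, any $d$ of the output bits form a vector distinguisher with failure probability at most $2^{-\gamma d}$. For any constant $A$, a constant number of independent copies have failure probability at most $2^{-Aw}$.

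The exponent and the seed length are optimal up to constant factors. Any $d<u$ fixed samplers miss at least a $2^{-d-1}$ fraction of the nonzero functions $v:[u]\to\mathbb F_2$. Also, since every seed misses some $v$, failure probability $\varepsilon$ requires $\log(1/\varepsilon)$ random bits.

**Theorem 2.** For every constant $A$, the following have explicit constructions with $O(w)$-bit descriptions and $O(1)$ worst-case evaluation time.

(a) A $2^{-Aw}$-biased function $[2^w]\to\{0,1\}$, using standard operations and the parity of a word.

(b) A function $[2^w]\to\{0,1\}^w$ whose $w2^w$ output bits are jointly $2^{-Aw}$-biased, using standard operations and carry-less multiplication.

With standard operations alone, (a) takes $O(\log^*w)$ time and $O(\log^*w)$ precomputed constants.

The entries in the table use the instructions of Theorem 2. The earlier work also uses some operations beyond the standard ones; see [AKKRT, §1.7.3]. Our results are asymptotic: the constants in the proof are very large, and we claim no speedup at $w=64$.

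### Idea of the proof

Hash each key $x$ to a string $Y(x)$ of $O(w)$ bits, and let $b$ be a random string. At position $k$, sample $x$ according to $b_i$, where $i$ is the last zero of $Y(x)$ before $k$. The carries of one addition compute all these decisions at once.

Suppose $v$ has $n$ nonzero keys. Requiring a run of ones in $Y(x)$ roughly halves the set of surviving keys at each position. After about $\log n$ positions, there is a constant chance that one key survives. That key is then sampled by a bit of $b$ that no other key uses at this position.

We need $\Omega(w)$ such isolations, but their windows overlap heavily. The main step shows that a failure occurring when about $2^r$ keys remain has probability $2^{-\Omega(r)}$ over the randomness in only the last $O(r)$ positions. A covering argument then handles all positions and all scales together.

Several ingredients have precedents. Carries are threshold tests, as in [T]. Isolation by halving comes from [VV, NN], and hashing each coordinate of an encoded key from [IKOS]. The use of decreasing scales is related to [NZ, CRSW]. Our good multipliers are an arithmetic analogue of tree codes [S], and we avoid searching for long ones by an idea in the spirit of Justesen [J].

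**Notation.** Logarithms are base two. Bit $k$ of an integer $z$ is $z_k$, with $z_0$ least significant. We write $\wedge,\vee,\oplus$ for bitwise operations, $\mathrm{wt}$ for Hamming weight, and $\chi(\theta)=\exp(2\pi i\theta)$. Intervals of positions are intervals of integers.

## 2. Two tools

### 2.1 Window hashing

Call a random function $\Phi:[2^w]\to[2^P]$ *$(k,\varepsilon)$-spread* if every nonempty set $X$ of at most $k$ keys satisfies
$$\mathbb E\,2^{-\mathrm{wt}(\bigoplus_{x\in X}\Phi(x))}\le\varepsilon .$$
The $N$-bit *window hash* built from $\Phi$ is
$$H(x)=\left\lfloor\frac{\alpha\cdot(M\wedge\Phi(x))\bmod 2^{P+N}}{2^P}\right\rfloor,$$
where $M\in[2^P]$ and $\alpha\in[2^{P+N}]$ are uniform, and $M,\alpha,\Phi$ are independent.

**Lemma 3.** Let $\Phi$ be $(k,\varepsilon)$-spread. Let $(x_j,I_j)$, $1\le j\le m$, be distinct pairs of a key and a nonempty interval in $[N]$. Suppose any two of the intervals are equal or disjoint, and none occurs more than $k$ times. Put $\ell=\sum_j|I_j|$, and suppose $\varepsilon\le2^{-\ell}$. Then $(H(x_j)|_{I_j})_{j\le m}$ takes any prescribed value with probability at most $6^m2^{-\ell}$.

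*Proof.* Write $I_j=[q_j-\ell_j,q_j)$. The bits $H(x_j)|_{I_j}$ are the first $\ell_j$ binary digits of
$$\theta_j=\alpha\,(M\wedge\Phi(x_j))\,2^{-P-q_j}\bmod 1.$$
Prescribing them puts $\theta_j$ within $2^{-\ell_j-1}$ of a fixed point $\beta_j$.

The Fejér kernel $K_j(\theta)=|2^{-\ell_j}\sum_{\xi\in[2^{\ell_j}]}\chi(\xi\theta)|^2$ is at least $4/\pi^2>1/3$ for $|\theta|\le2^{-\ell_j-1}$. So the probability is at most $3^m\,\mathbb E\prod_jK_j(\theta_j-\beta_j)$. The Fourier coefficients of $K_j$ are nonnegative, sum to one and are supported on $|\xi|<2^{\ell_j}$. Its constant coefficient is $2^{-\ell_j}$. We obtain the bound $3^m(2^{-\ell}+\varepsilon)\le 6^m2^{-\ell}$ once we show that
$$\Big|\mathbb E\,\chi\Big(\sum_j\xi_j\theta_j\Big)\Big|\le\varepsilon\tag{1}$$
for every nonzero integer vector $\xi$ with $|\xi_j|<2^{\ell_j}$.

Averaging over $\alpha$, the expectation in (1) equals $\Pr[\sum_{i<P}M_i\tau_i\in\mathbb Z]$, where
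$$\tau_i=2^{i-P}\sum_j\xi_j2^{-q_j}\Phi_i(x_j).$$
Let $\mu<0$ be the least 2-adic valuation of a nonzero $\xi_j2^{-q_j}$. If $j$ attains this minimum, then $-\mu-1\in I_j$. All such $j$ therefore have the same interval, and their keys are distinct and form a set $X$ with $1\le|X|\le k$.

Whenever $\bigoplus_{x\in X}\Phi_i(x)=1$, the valuation of $\tau_i$ is exactly $i-P+\mu$. These valuations are distinct and negative, so the subset sums of these $\tau_i$ are distinct modulo 1. Given $\Phi$ and the other bits of $M$, the probability of an integer sum is thus at most $2^{-\mathrm{wt}(\bigoplus_{x\in X}\Phi(x))}$. Averaging proves (1). ∎

A pairwise independent function with $P$ output bits is $(2,(3/4)^P)$-spread. By Dietzfelbinger [D], the function $\lfloor((ax+a')\bmod2^{w+P})/2^w\rfloor$ is pairwise independent when $a,a'\in[2^{w+P}]$ are uniform. With $P=5N$ it is $(2,2^{-2N})$-spread. We call the resulting window hash the *basic window hash*.

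### 2.2 Good multipliers

A tuple $(c_h)$ of odd integers is *$r$-good* if, for every odd $\xi$ and every $J\subseteq\{1,\dots,r\}$ with $|J|\ge r/2$,
$$\prod_h\prod_{j\in J}\cos^2(\pi\xi c_h/2^j)\le2^{-5r}.\tag{2}$$
This property depends only on the residues modulo $2^r$. Appending entries to the tuple preserves it.

**Lemma 4.** Twenty independent uniform odd residues modulo $2^r$ are $r$-good except with probability at most $2^{-3r}$. A 20-tuple that is $r$-good for all $1\le r\le\lambda$ can be found deterministically in time $2^{O(\lambda)}$.

*Proof.* Fix $\xi$ and $J$. Each $\xi c_h$ is a uniform odd residue. Reveal its bits from low to high. The factor for $j=1$ is zero. For $j\ge2$, flipping bit $j-1$ exchanges $\cos^2$ and $\sin^2$, so the factor for $j$ has conditional mean $1/2$.

The product in (2) therefore has mean at most $2^{-10r}$. By Markov's inequality and a union bound over at most $2^{2r-1}$ choices of $(\xi,J)$, all the products are at most $2^{-5r-1}$ except with probability $2^{-3r}$.

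Since $\sum_{r\ge1}2^{-3r}<1$, some tuple modulo $2^\lambda$ satisfies these stronger inequalities for all $r\le\lambda$. Exhaustive search finds a good tuple. The spare factor of two lets us certify (2) with $O(\lambda)$ bits of precision. ∎

## 3. The construction

Set $N=130w$. Suppose each key $x$ has a tuple $c(x)=(c_1(x),\dots,c_{40}(x))$ of odd integers. We specify these tuples in Section 5.

Independently choose $N$-bit basic window hashes $U_1,\dots,U_{512}$ and uniform $N$-bit integers $t$, $b$ and $M_{h,a}$, for $1\le h\le40$ and $0\le a\le512$. Define
$$
\begin{aligned}
G_h(x)&=M_{h,0}\oplus\bigoplus_{a=1}^{512}\big(M_{h,a}\wedge U_a(x)\big),\\
Y(x)&=\Big(t+\sum_{h=1}^{40}c_h(x)\,G_h(x)\Big)\bmod2^N.
\end{aligned}
$$
Let $y=y(x)$ be $Y(x)$ with bit 0 cleared. For $j\in[w]$, let $\mathrm{Sample}_j(x)$ be bit $65w+j$ of
$$\big((y\oplus b)+b\big)\oplus y.$$

Bit $k$ of this expression is the carry into position $k$ in the addition. If $y_i=0$, both summands have bit $b_i$ at position $i$, so the carry out of that position is $b_i$. If $y_i=1$, the incoming carry propagates. Hence
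$$\mathrm{Sample}_j(x)=b_i,\quad\text{where } i=\max\{i'<65w+j:\ y_{i'}(x)=0\}.\tag{3}$$

**Proposition 5.** There are absolute constants $R\in\mathbb N$ and $\gamma_0\in(0,1]$ such that the following holds for $w\ge R$. Let $v$ have support $S$, with $n=|S|\ge1$. Fix the tuples $c(x)$, and put
$$B_r=\{x\in S: c(x)\text{ is not } r\text{-good}\}.$$
Suppose that
$$|B_r|\le n2^{-r/2}\qquad\text{for }R\le r<\lfloor\log n\rfloor.\tag{4}$$
Then $\mathbb E\,2^{-Z_D}\le2^{-\gamma_0|D|}$ for every $D\subseteq[w]$.

## 4. Proof of Proposition 5

We take $R$ large enough for the numerical estimates below, none of which depend on $w$, $v$ or $D$. Put $d=|D|$, which we may assume is positive, and $L=\max\{R,\lfloor\log n\rfloor\}$. Then $L\le w$ and $n<2^{L+1}$.

The *targets* are the $d$ positions $e=65w+j-R$ with $j\in D$. Every target satisfies $[e-64L,e+64L)\subseteq[N]$.

Two keys *agree at position $k$* if their $U_a$-values have the same bit $k$ for every $a$. Let $\mathcal F_p$ be the $\sigma$-field generated by all the functions $U_a$, together with the bits of $t$ and of the $M_{h,a}$ at positions below $p$. The bits of $Y$ below position $p$ are $\mathcal F_p$-measurable. The string $b$ is not used until Section 4.6.

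### 4.1 Fresh randomness

Given the $U_a$, the random functions $x\mapsto G_h(x)_k$ are independent for different pairs $(h,k)$. If $x,x'$ disagree at $k$, then $G_h(x)_k$ and $G_h(x')_k$ are independent uniform bits.

Since the multipliers are odd, $Y_k(x)$ is the XOR of $t_k$, the bits $G_h(x)_k$, and an $\mathcal F_k$-measurable bit. This gives the following fact.

**(F)** Given $\mathcal F_k$, the bit $Y_k(x)$ is uniform. If $x,x'$ disagree at $k$, then $Y_k(x)$ and $Y_k(x')$ are also independent.

Good multipliers give near-independence even at a position where the keys agree.

**Lemma 6.** Suppose $c(x)$ and $c(x')$ are $r$-good, and $x,x'$ disagree at $r/2$ or more positions of $[p,p+r)\subseteq[N]$. Put $k=p+r-1$. Let $\psi\in[0,1]$ be a function of the bits of $Y(x)$ and $Y(x')$ in $[p,k)$. Then
$$\big|\mathbb E\big[\psi\cdot(-1)^{Y_k(x)+Y_k(x')}\,\big|\,\mathcal F_p\big]\big|\le2^{-4r}.$$

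*Proof.* Condition on $\mathcal F_p$. Let $V,V'\in\mathbb Z_{2^r}$ be the windows of $Y(x),Y(x')$ on $[p,p+r)$. Then
$$V\equiv\text{const}+\sum_{i=p}^{k}2^{i-p}\Big(t_i+\sum_hc_h(x)\,G_h(x)_i\Big)\pmod{2^r},$$
and similarly for $V'$. Because of $t$, the value $V$ is uniform and independent of $\Delta=V'-V$.

Averaging over $V$ writes the expectation as $\mathbb E\,g(\Delta)$, where $|g|\le1$ and $g(\Delta+2^{r-1})=-g(\Delta)$. Only odd frequencies occur in $g$, so
$$|\mathbb E\,g(\Delta)|\le\sum_{\xi\in[2^r]\text{ odd}}|\mathbb E\,\chi(\xi\Delta/2^r)|.$$
Each expectation on the right factors over the pairs $(h,i)$. If the keys disagree at $i$, then with $j=p+r-i$ the factor has modulus
$$|\cos(\pi\xi c_h(x)/2^j)\,\cos(\pi\xi c_h(x')/2^j)|.$$
The other factors have modulus at most one. By (2), applied to both keys, each product is at most $2^{-5r}$. There are fewer than $2^r$ terms. ∎

### 4.2 A covering lemma

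For a target $e$ and an integer $r\ge R$, let $I(e,r)=[e-64r,e+r)$.

**Lemma 7.** Consider finitely many events $E_{e,r}$, where $e$ is a target and $r\ge R$. Suppose that
$$\Pr\Big[\bigcap_jE_{e_j,r_j}\Big]\le\prod_j2^{-r_j/5}\tag{5}$$
whenever the intervals $I(e_j,r_j)$ are pairwise disjoint. Then, except with probability $2^{-d/10^4}$, fewer than $d/4$ targets $e$ have an event $E_{e,r}$ that occurs.

*Proof.* A finite family of intervals has a disjoint subfamily covering at least half of its union. To see this, order a minimal subcover from left to right and take either its odd-numbered or its even-numbered members.

If at least $d/4$ targets are affected, some family of occurring events therefore has disjoint intervals and $\sum_j65r_j\ge d/8$. By a union bound over such families, the probability is at most
$$2^{-d/5200}\prod_{e,r}(1+2^{-r/10})\le2^{-d/5200}\exp\Big(d\sum_{r\ge R}2^{-r/10}\Big)\le2^{-d/10^4}.\qquad∎$$

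### 4.3 Most targets are typical

Fix a target $e$ and a scale $R\le r\le64L$. For each $J\subseteq[e-r,e+r)$ of size $\lceil r/64\rceil$, partition $S$ into classes of keys that agree at all positions of $J$. Let $\mathcal A_r$ be the family of all these classes, counted with multiplicity over $J$. Then
$$|\mathcal A_r|\le4^r\,2^{512\lceil r/64\rceil}\le2^{11r}.$$
For $T\subseteq S$, define
$$Q_r(T)=\sum_{A\in\mathcal A_r}|A\cap T|\,(|A\cap T|-1).$$
If $Q_r(T)=0$, then any two distinct keys of $T$ agree at fewer than $r/64$ positions of $[e-r,e+r)$. We write $Q_{e,r}$ when the target varies.

Call $e$ *typical* if $Q_r(S)\le n^22^{-4r}$ for all $R\le r\le64L$. This depends only on the $U_a$. For $r\ge L$ the bound is less than one, so it forces $Q_r(S)=0$.

**Lemma 8.** The events $\{Q_{e,r}(S)>n^22^{-4r}\}$ satisfy (5).

*Proof.* The quantity $Q_{e,r}(S)$ counts the triples $(x,x',J)$ such that $x\ne x'$ agree throughout $J$. There are at most $n^24^r$ candidate triples.

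Take $m$ pairs $(e_j,r_j)$ with disjoint intervals, and one candidate triple for each. Apply Lemma 3 to the windows $[e_j-r_j,e_j+r_j)$, using each window for two keys. A single $U_a$ exhibits all the required agreements with probability at most $36^m\prod_j2^{-r_j/64}$. The 512 functions are independent, so
$$\mathbb E\prod_jQ_{e_j,r_j}(S)\le\prod_j36^{512}\,n^2\,2^{-6r_j}.$$
By Markov's inequality, all $m$ events occur with probability at most $\prod_j36^{512}2^{-2r_j}\le\prod_j2^{-r_j}$. ∎

### 4.4 The halving process

Fix a target $e$. For $r\le L$, define the set of survivors
$$T_r=\{x\in S:\ Y_k(x)=1\text{ for all }k\in[e-L,e-r)\}.$$
For $r\ge L$, put $T_r=S$. Thus $r$ decreases as more bits are revealed. For $A\subseteq S$, define the normalized count
$$\nu_r(A)=2^{-\min(r,L)}\,|A\cap T_r|.$$
At scale $r$ we track these counts for the sets that will matter at much smaller scales:
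$$\mathcal T_r=\{S\}\ \cup\bigcup_{R\le s\le r/64}\big(\mathcal A_s\cup\{B_s\}\big).$$
These families increase with $r$, and $|\mathcal T_r|\le1+r+r2^{11r/64}\le2^{r/4}$.

For $r\ge L$, let $\mathcal I_r$ be the event that $e$ is typical. For $R\le r<L$, let $\mathcal I_r$ be the event that $\mathcal I_{r+1}$ holds together with

- (i) $Q_r(T_r)=0$;
- (ii) $|\nu_r(A)-\nu_{r+1}(A)|\le2^{-r/4}$ for all $A\in\mathcal T_r$.

For $R\le s\le64L$, the event $\mathcal I_s$ is $\mathcal F_{e-s}$-measurable. Summing (ii) over the scales from $s$ to $L-1$ shows that $\mathcal I_s$ implies
$$Q_s(T_s)=0,\qquad|\nu_s(A)-\nu_L(A)|\le7\cdot2^{-s/4}\ \ (A\in\mathcal T_s),\qquad\nu_s(S)\le3.\tag{6}$$

**Lemma 9.** For $R\le r<L$,
$$\Pr[\mathcal I_{r+1}\setminus\mathcal I_r\mid\mathcal F_{e-64r}]\le2^{-r/5}.$$

*Proof.* Put $s=64r$ and $\bar s=\min(s,L)$, and condition on $\mathcal F_{e-s}$. Since $\mathcal I_{r+1}\subseteq\mathcal I_{2r}\subseteq\mathcal I_s$, we may assume that $\mathcal I_s$ holds.

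*Condition (i).* We first show that
$$Q_r(T_s)\le9\cdot4^{\bar s}\,2^{-4r}.\tag{7}$$
If $s\ge L$, this follows from typicality. Suppose $s<L$. Typicality gives
$$\sum_{A\in\mathcal A_r}\nu_L(A)^2\le4^{-L}\big(Q_r(S)+n4^r\big)\le4\cdot2^{-4r}+2\cdot2^{-62r}.$$
Since $\mathcal A_r\subseteq\mathcal T_s$, (6) yields
$$4^{-s}Q_r(T_s)\le\sum_{A\in\mathcal A_r}\nu_s(A)^2\le2\sum_{A\in\mathcal A_r}\nu_L(A)^2+98\cdot2^{11r-32r}\le9\cdot2^{-4r}.$$
This proves (7).

Because $Q_s(T_s)=0$, two distinct keys of $T_s$ agree at fewer than $r$ positions of $[e-s,e+s)$. By (F), both belong to $T_r$ with probability at most $4^{-(\bar s-r)}2^r$. Together with (7), this gives $\mathbb E\,Q_r(T_r)\le9\cdot2^{-r}$. So (i) fails with probability at most $9\cdot2^{-r}$.

*Condition (ii).* Put $k=e-r-1$. Then
$$\nu_r(A)-\nu_{r+1}(A)=2^{-r-1}\sum_{x\in A\cap T_{r+1}}(2Y_k(x)-1).\tag{8}$$
It suffices to show that the keys inside $B_r$ and the keys outside $B_r$ each contribute at most $2^{3r/4}$ to the sum in absolute value.

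For the keys inside $B_r$, use (F), (4), (6) and $B_r\in\mathcal T_s$:
$$\mathbb E\,|B_r\cap T_{r+1}|=2^{r+1}\nu_s(B_r)\le2^{r+1}\big(2\cdot2^{-r/2}+7\cdot2^{-16r}\big)\le6\cdot2^{r/2}.$$
Thus $|B_r\cap T_{r+1}|>2^{3r/4}$ with probability at most $6\cdot2^{-r/4}$.

For the other keys, condition further on $\mathcal F_{e-2r}$ and assume that $\mathcal I_{2r}$ holds. Their contribution to the sum in (8) is
$$\Sigma_A=\sum_{x\in(A\cap T_{2r})\setminus B_r}\mathbf 1[x\in T_{r+1}]\,(2Y_k(x)-1).$$
By (F) and (6), the diagonal terms of $\mathbb E\,\Sigma_A^2$ total at most $2^{r+1}\nu_{2r}(S)\le6\cdot2^r$.

Since $Q_{2r}(T_{2r})=0$, distinct keys of $T_{2r}$ agree at fewer than $r/32$ positions of $[e-2r,e-r)$. Their membership in $T_{r+1}$ depends only on their $Y$-bits in $[e-2r,k)$. Lemma 6 therefore bounds each off-diagonal term by $2^{-4r}$. There are at most $|T_{2r}|^2\le9\cdot2^{4r}$ such terms. Hence $\mathbb E\,\Sigma_A^2\le7\cdot2^r$.

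By Markov's inequality and a union bound, some $A\in\mathcal T_r$ has $|\Sigma_A|>2^{3r/4}$ with probability at most $7\cdot2^{-r/2}|\mathcal T_r|\le7\cdot2^{-r/4}$.

The total failure probability is at most $9\cdot2^{-r}+13\cdot2^{-r/4}\le2^{-r/5}$. ∎

As the target varies, the events $\mathcal I_{r+1}\setminus\mathcal I_r$ also satisfy (5). Indeed, order disjoint intervals $I(e,r)$ from left to right. Each event is determined before the next interval begins, so Lemma 9 applies successively.

Call a target *ready* if its event $\mathcal I_R$ holds. A target that is not ready suffers an event from Lemma 8 or from Lemma 9. Two applications of Lemma 7 give
$$\Pr[\text{fewer than }d/2\text{ targets are ready}]\le2\cdot2^{-d/10^4}.\tag{9}$$
Also, each individual target is ready with probability at least $1-2\sum_{r\ge R}2^{-r/5}\ge1/2$.

### 4.5 Isolation

Call a ready target $e$ a *win* if exactly one key $x\in S$ has $Y_k(x)=1$ for all $k\in[e-L,e+R)$, and this key has $Y_{e+R}(x)=0$. Call that key the *winner*.

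Condition on $\mathcal F_{e-R}$ with $e$ ready. Then $1\le|T_R|\le3\cdot2^R$. For $L=R$ this holds because $T_R=S$. For $L>R$ it follows from (6) and $\nu_L(S)\ge1$.

Fix $x\in T_R$. By (F), $Y(x)$ is all ones on $[e-R,e+R)$ with probability $4^{-R}$. Since $Q_R(T_R)=0$, the probability that this happens both for $x$ and for some other key of $T_R$ is at most
$$3\cdot2^R\cdot16^{-R}\cdot2^{R/64}\le4^{-R}/2.$$
The next bit of $Y(x)$ is uniform. So a ready target is a win with conditional probability at least $\rho=4^{-R-1}$.

Let $W$ be the number of wins. Split the targets into residue classes modulo $2R+1$. Within a class, the outcome at one target is $\mathcal F_{e-R}$-measurable for the next target $e$. If a class has $W'$ wins and $m'$ ready targets, successive conditioning gives
$$\mathbb E\big[(3/4)^{W'}(1-\rho/4)^{-m'}\big]\le1.$$
When at least $d/2$ targets are ready, some class has $m'\ge d/(4R+2)$. With (9), we obtain
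$$\mathbb E(3/4)^W\le2\cdot2^{-d/10^4}+(2R+1)(1-\rho/4)^{d/(4R+2)}.$$
Considering just one target also gives $\mathbb E(3/4)^W\le1-\rho/8$. Use the first bound for large $d$ and the second for bounded $d$. For an absolute constant $\gamma_0\in(0,1]$, it follows that
$$\mathbb E(3/4)^W\le2^{-\gamma_0d}.\tag{10}$$

### 4.6 From wins to nonzero sums

Fix everything except $b$. For a win $e$ with winner $x$, let $i_e$ be the last position below $e+R$ where $y(x)$ is zero. Then $i_e<e-L$. For every other key of $S$, the last zero below $e+R$ is at a position at least $e-L$.

The positions $i_e$ are distinct. Suppose $e<e'$ are wins with $i_e=i_{e'}$. The winner of $e'$ then has ones throughout $[e-L,e+R]$. It must be the winner of $e$, but its bit at $e+R$ is one, a contradiction.

Reveal $b$ from high positions to low. Consider the sampled sum at output position $e+R$, for a win $e$ with winner $x$. By (3), the contribution $\sigma$ of all other keys is determined before $b_{i_e}$ is revealed. The bit $b_{i_e}$ then makes the sum either $\sigma$ or $\sigma+v(x)$. These cannot both be zero, because $v(x)\ne0$.

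Thus each win gives a nonzero sum with probability at least $1/2$, conditional on the outcomes of the wins already processed. Hence $\mathbb E_b\,2^{-Z_D}\le(3/4)^W$, and (10) proves Proposition 5. ∎

## 5. Explicit multipliers: proof of Theorem 1

Lemma 4 supplies one tuple that is good at all scales up to $w$, but finding it takes exponential time. Instead, we search only up to scale $O(\log w)$. That already gives a distinguisher for small supports, which we use to generate multipliers for the larger scales.

We may assume that $w$ exceeds any fixed constant, by padding the keys and discarding extra output bits. Put $\lambda=\lceil2\log(2w)\rceil$. In $\mathrm{poly}(w)$ time, find a 20-tuple $c^*$ that is $r$-good for all $r\le\lambda$.

**First stage.** Let $\Phi$ be the construction of Section 3 with key length $\lceil3w/\gamma_0\rceil$ and constant multipliers $(c^*,c^*)$, restricted to $w$-bit keys. For a support of size at most $w$, every $B_r$ in (4) is empty. Proposition 5 over $\mathbb F_2$ shows that $\Phi$ is $(w,2^{-3w})$-spread.

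**Second stage.** Let $H_1,\dots,H_{20}$ be independent $N$-bit window hashes built from independent copies of $\Phi$. The final function $\mathrm{Sample}$ is the construction of Section 3, with fresh randomness and multipliers
$$c(x)=\big(c^*,\ H_1(x)\vee1,\ \dots,\ H_{20}(x)\vee1\big).$$
Both stages use a constant number of standard operations on $O(w)$-bit integers, and $O(w)$ random bits in total. This proves part 1.

For part 2, we show that (4) holds with high probability. If $r\le\lambda$, then $B_r$ is empty. Consider any other $r$ in the range of (4), and put $k=\lceil w/r\rceil$. Then $k\le w$ and $kr\le2w$.

Fix $k$ distinct keys. By Lemma 3, the joint distribution of the low $r$ bits of their twenty hashes is pointwise at most $6^{20k}$ times the uniform distribution. By Lemma 4, all $k$ keys lie in $B_r$ with probability at most
$$(6^{20}\,2^{-3r})^k\le2^{-2rk}.$$
Put $m=n2^{-r/2}$. Since $n>2^r$ and $r>\lambda$, we have $m\ge2^{r/2}\ge2w\ge2k$. If $|B_r|>m$, then $B_r$ contains at least $(m/2)^k$ ordered $k$-tuples of distinct keys. Markov's inequality gives
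$$\Pr[|B_r|>m]\le(2n/m)^k\,2^{-2rk}=(2\cdot2^{-3r/2})^k\le2^{-w}.$$
So (4) fails with probability at most $w2^{-w}$. By Proposition 5,
$$\mathbb E\,2^{-Z_D}\le2^{-\gamma_0|D|}+w2^{-w}\le2^{-\gamma_0|D|/2}$$
for $1\le|D|\le w$ and all sufficiently large $w$. The case $D=\emptyset$ is trivial. This proves Theorem 1 with $\gamma=\gamma_0/2$. ∎

## 6. Small bias and consequences

*Proof of Theorem 2.* Let $\Phi$ be the concatenation of $\lceil A/\gamma\rceil$ independent copies of $\mathrm{Sample}$. It has $P=O(w)$ output bits, and by Theorem 1 it is $(2^w,2^{-Aw})$-spread. Let $M\in[2^P]$ be uniform.

(a) Following [NN], let $f(x)$ be the parity of $M\wedge\Phi(x)$. The bias on a nonempty set $X$ equals $\Pr[\bigoplus_{x\in X}\Phi(x)=0]$, which is at most $2^{-Aw}$.

Parity can be computed with $O(\log^*w)$ standard operations. A shift, an XOR and a mask reduce to bits spaced two apart. If the bits are spaced $s\ge2$ apart, one multiplication adds them in groups of up to $2^s-1$ without overflow. A mask then leaves the group parities, spaced $s(2^s-1)$ apart. Repeat until one bit remains.

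(b) Choose a uniform string $a$ of $P+w$ bits. For $j\in[w]$, define
$$F_j(x)=\bigoplus_{i<P}a_{P+j-i}\,M_i\,\Phi_i(x).$$
These are $w$ consecutive bits of the carry-less product of $a$ and $M\wedge\Phi(x)$.

A nontrivial parity test has the form $\bigoplus_j\bigoplus_{x\in X_j}F_j(x)$, where some $X_j$ is nonempty. It is a linear form in $a$, so its bias is the probability that all its coefficients vanish. Let $j_0$ be the largest index with $X_{j_0}\ne\emptyset$, and put $z=\bigoplus_{x\in X_{j_0}}\Phi(x)$.

Fix $\Phi$. Whenever $z_i=1$, the coefficient of $a_{P+j_0-i}$ is $M_i$ plus a function of $M_0,\dots,M_{i-1}$. All coefficients therefore vanish with probability at most $2^{-\mathrm{wt}(z)}$. Averaging over $\Phi$ bounds the bias by $2^{-Aw}$. ∎

**Corollary 10.** With the instructions of Theorem 2, the following have explicit constructions, for any fixed polynomially small error.

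1. Almost $k$-wise independent functions $[u]\to\{0,1\}^\ell$, for $k\ell=O(\log u)$, with $O(\log u)$ bits of description and $O(1)$ evaluation time.
2. For every constant $q$, a generator of $u$ bits that fools degree-$q$ polynomials over $\mathbb F_2$, with seed length $O(\log u)$ and $O(1)$ time to compute any output bit.
3. For $u=\mathrm{poly}(n)$, hash functions that place any fixed $n$ keys in $n$ bins with maximum load $O(\log n/\log\log n)$, with $O(\log n\log\log n)$ bits of description and $O(\log\log n)$ evaluation time.

*Proof.* By Parseval and Cauchy–Schwarz, any $m$ bits of an $\varepsilon$-biased string are within statistical distance $2^{m/2}\varepsilon$ of uniform. Theorem 2(b), with the keys padded if necessary, gives part 1.

Viola [V] proved that the XOR of $q$ independent $\varepsilon$-biased strings fools degree-$q$ polynomials with error $O(\varepsilon^{1/2^{q-1}})$. This gives part 2.

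Celis, Reingold, Segev and Wieder [CRSW] obtain the load bound in part 3 by concatenating $O(\log\log n)$ independent functions. The $i$-th function has $\ell_i$ output bits and is almost $k_i$-wise independent with error $1/\mathrm{poly}(n)$, where $k_i\ell_i=O(\log n)$. Part 1 implements each of them in constant time with $O(\log n)$ bits. ∎
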